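\documentclass[12pt]{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\vol}{\operatorname{vol}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Infinitely Many Relative Periodic Orbits on Every Regular Negative Energy Surface of the Gutzwiller-type Anisotropic Kepler Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the reduced Gutzwiller-type anisotropic Kepler problem has infinitely many periodic orbits at every negative energy above the minimum, for all values of the parameters. This range of energies is optimal. Hu, Ou, Qiao and Yang obtained the conclusion for compact energy surfaces under the condition $\sum A_iB_i\geq\sum A_i$. Without this condition their volume criterion can fail. We use instead an alternative between the Birkhoff twist of the planar Kepler orbit and the existence of a non-planar orbit of small action. Non-compact surfaces, including the critical one, are treated by a Maslov index argument. The result applies to the $n$-pyramidal problem for every $n$ and to the hip-hop $(1+2n)$-body problem.
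\end{abstract}

\noindent{\bf AMS Subject Classification:} 70F10, 37J46, 53D10, 34B30

\medskip
\noindent{\bf Key Words:} anisotropic Kepler problem, $n$-body problem, periodic orbits, rotation number, Birkhoff twist

\tableofcontents

\section{Introduction and main results}

Several symmetric subsystems of the spatial $n$-body problem have two degrees of freedom once the angular momentum is fixed. Examples are the hip-hop $(1+2n)$-body problem and the $n$-pyramidal problem, whose case $n=2$ is the spatial isosceles three-body problem. Hu, Ou, Qiao and Yang \cite{HOQY} placed them in one family, the Gutzwiller-type anisotropic Kepler problem
\begin{equation}\label{ham}
H=\frac12(p_r^2+p_z^2)+V,\qquad V=\frac{\varpi^2}{2r^2}-U,\qquad U=\frac{A_0}{r}+\sum_{i=1}^{\mathfrak n}\frac{A_i}{\sqrt{r^2+B_iz^2}}.
\end{equation}
Here $r>0$, $z\in\mathbb R$, $\varpi\neq0$ is the angular momentum, $A_0\geq0$, $\mathfrak n\geq1$, and $A_i,B_i>0$ for $i\geq1$. Periodic orbits of \eqref{ham} are relative periodic orbits of the unreduced system. Put $\fM=H^{-1}(h)$ and
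$$C=\sum_{i=0}^{\mathfrak n}A_i,\qquad m=\frac1C\sum_{i=1}^{\mathfrak n}A_iB_i,\qquad m_2=\frac1C\sum_{i=1}^{\mathfrak n}A_iB_i^2.$$
By \cite[Proposition 2.1]{HOQY}, $\fM$ has at most one point if $2h\varpi^2\leq-C^2$, is a regular three-sphere if $-C^2<2h\varpi^2<-A_0^2$, and is non-compact if $2h\varpi^2\geq-A_0^2$. For $-C^2<2h\varpi^2<0$ it contains the planar Kepler orbit $\zeta_p=\fM\cap\{z=p_z=0\}$. We write $T_p$ for the action $\oint p\,dq$ of $\zeta_p$ and $\hat\rho_p$ for its Seifert rotation number.

By the work of Cristofaro-Gardiner, Hryniewicz, Hutchings and Liu \cite{CHHL23,CHHL26}, a compact regular $\fM$ with finitely many periodic orbits has contact volume $\vol(\fM)=T_p^2/\hat\rho_p$, and $\hat\rho_p$ is irrational. Hu, Liu, Ou, Qiao and Salom\~ao \cite{HLOQS} used this to find infinitely many periodic orbits on all compact regular energy surfaces of the isosceles problem. Hu, Ou and Qiao \cite{HOQ} did the same for $A_0=0$, $\mathfrak n=1$, $B_1\leq1$. The main theorem of \cite{HOQY} covers all compact regular surfaces of \eqref{ham} with $m\geq1$. For the $n$-pyramidal problem this condition means $n\leq472$.

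On non-compact surfaces, infinitely many periodic orbits were found in \cite[Theorem 1.8]{HLOQS} for the isosceles problem with $-A_0^2<2h\varpi^2<0$. The critical level $2h\varpi^2=-A_0^2$ was left open there.

We remove both the condition $m\geq1$ and the compactness assumption. A brake orbit is a non-constant periodic orbit through a point with $p_r=p_z=0$.

\begin{thm}\label{main}
Let $\varpi\neq0$, $A_0\geq0$ and $A_i,B_i>0$, $i=1,\dots,\mathfrak n$, be arbitrary. If
$$-C^2<2h\varpi^2<0,$$
then $\fM$ carries infinitely many geometrically distinct periodic orbits. If $-A_0^2\leq2h\varpi^2<0$, infinitely many of them are brake orbits. If $2h\varpi^2\notin(-C^2,0)$, there is no non-constant periodic orbit on $\fM$.
\end{thm}

The difficult compact case is $1/4<m<1$. There the identity $\vol(\fM)=T_p^2/\hat\rho_p$ does hold for some parameters (Remark \ref{fail}), so no improvement of the volume and rotation number estimates can settle it. We use the following alternative.

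\begin{thm}\label{alt}
Assume $-C^2<2h\varpi^2<-A_0^2$, $1/4<m<1$ and $\hat\rho_p\notin\mathbb Q$.
\begin{itemize}
\item[(i)] If $m_2\geq 3m^2/(4m-1)$, the first Birkhoff twist coefficient of $\zeta_p$ in $\fM$ is non-zero.
\item[(ii)] If $m_2\leq 3m^2/(4m-1)$, then $\fM$ carries a non-planar periodic orbit of action strictly less than $T_p/\hat\rho_p$.
\end{itemize}
\end{thm}

To state the applications, let $a(n)=\frac14\sum_{k=1}^{n-1}\csc\frac{k\pi}{n}$ and $c(n)=\frac14\sum_{k=1}^{2n-1}\csc\frac{k\pi}{2n}$. As explained in \cite{HOQY}, the $n$-pyramidal problem with mass ratio $\mathfrak a$ is \eqref{ham} with $\mathfrak n=1$, $A_0=a(n)\mathfrak a$, $A_1=1$, $B_1=1+n\mathfrak a$. The hip-hop problem with central mass ratio $m_0$ has the form \eqref{ham} with $A_0=a(n)$ and $C=c(n)+m_0$. The following are therefore special cases of Theorem \ref{main}.

\begin{cor}
For every $n\geq2$ and $\mathfrak a>0$, the reduced $n$-pyramidal problem has infinitely many periodic orbits whenever $-(1+a(n)\mathfrak a)^2<2h\varpi^2<0$. The critical energy surface of the spatial isosceles three-body problem carries infinitely many brake orbits.
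\end{cor}

\begin{cor}
For every $n\geq2$ and $m_0\geq0$, the reduced hip-hop $(1+2n)$-body problem has infinitely many periodic orbits whenever $-(c(n)+m_0)^2<2h\varpi^2<0$.
\end{cor}

Section \ref{s2} fixes the notation and states the results we quote. Section \ref{s3} studies the linearized equation along $\zeta_p$ in the complex domain. Sections \ref{s4} and \ref{s5} prove the two parts of Theorem \ref{alt}, and Section \ref{s6} proves Theorem \ref{main}.

\section{Preliminaries}\label{s2}

\subsection{The planar Kepler orbit}

Let $-C^2<2h\varpi^2<0$. After rescaling positions, momenta and time we may assume
$$C=1,\qquad h=-\tfrac12,\qquad 0<\varpi<1.$$
Then $\fM$ is compact exactly when $A_0<\varpi$. We use the notation
\begin{gather*}
\fe=\sqrt{1-\varpi^2},\qquad \tau=1-\varpi,\qquad \epsilon=1-m,\qquad \delta=4m-1,\\
v=\fe\cos\theta,\qquad u=1+v,\qquad \Delta=u_\theta^2=\fe^2-v^2=2u-u^2-\varpi^2.
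\end{gather*}
Since $U\leq1/r$, we have $1-\fe\leq r\leq1+\fe$ on $\fM$. The orbit $\zeta_p$ is $r=\varpi^2/u$, and $T_p=2\pi\tau$. By \cite[Section 4.1]{HOQY}, $\nu:=\hat\rho_p$ is the rotation number of the Hill equation
\begin{equation}\label{hill}
w_{\theta\theta}+(1-\epsilon/u)w=0,
\end{equation}
normalized so that $\nu=\sqrt m$ when $\fe=0$.

A bar denotes the mean over $\theta\in[0,2\pi]$, and for functions of $v$ a prime denotes $d/dv$. Since $|d\theta|=\Delta^{-1/2}|dv|$, integration by parts gives
\begin{equation}\label{ibp}
\overline{\Delta^kF'}=(2k-1)\,\overline{v\Delta^{k-1}F}
\end{equation}
whenever both sides converge and $\Delta^{k-1/2}F\to0$ as $v\to\pm\fe$.

\subsection{Reeb flows and capacities}

A compact regular sublevel set of a mechanical Hamiltonian is a Liouville domain. The Reeb flow on its boundary is a reparametrization of the Hamiltonian flow, and Reeb periods are the actions $\oint p\,dq$; see \cite[Chapter 4]{HZ}. We quote the following results.

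\begin{thm}[{\cite[Theorems 1.2 and 1.5]{CHHL23}, \cite[Theorem 1.1]{CHHL26}}]\label{chhl}
A Reeb flow on $S^3$ has two or infinitely many simple periodic orbits. If it has two, with periods $T_1,T_2$, then the Seifert rotation number of the first is irrational and equals $T_1/T_2$, and the contact volume is $T_1T_2$.
\end{thm}

\begin{thm}[{\cite[Theorems 1.1, 3.1 and Proposition 3.1]{HOQY}}]\label{known}
Let $\fM$ be compact and regular. Then $\vol(\fM)\geq T_p^2/\sqrt m$, with equality if $A_0=0$ and all $B_i$ are equal. If $m\geq1$, then $\fM$ carries infinitely many periodic orbits.
\end{thm}

\begin{thm}[{\cite[Theorems 4.1 and 5.1]{Hut}}]\label{cap}
There is a positive invariant $c_1$ of symplectic four-manifolds, monotone under symplectic embeddings, with the following properties. On a product of two disks it equals the smaller area. On a Liouville domain, if finite, it is a sum of periods of closed Reeb orbits of the boundary.
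\end{thm}

We also use Birkhoff's fixed point theorem \cite[\S24]{SM}: an irrationally elliptic fixed point of an analytic area-preserving map with non-zero twist coefficient is accumulated by periodic points.

\section{Estimates of the rotation number}\label{s3}

In this section $0<m<1$.

\subsection{The Hill equation in the complex domain}

Put $\theta=\pi+i(x_0+x)$, where $x_0>0$ and $\cosh x_0=1/\fe$. Then $v=-b(x)$, and \eqref{hill} becomes
\begin{equation}\label{half}
y_{xx}=\Big(1+\frac{\epsilon}{b(x)-1}\Big)y,\qquad b(x)=\cosh x+\varpi\sinh x=e^x-\tau\sinh x.
\end{equation}
On $x>0$, let $y_0$ and $y_\infty$ be the solutions with $y_0\sim x$ at $0$ and $y_\infty\sim e^{-x}$ at $+\infty$. Both are positive, and their Wronskian is $\cJ:=y_\infty(0)$. We have
$$y_\infty(x)=e^{-x}+\epsilon\int_x^\infty\frac{\sinh(s-x)}{e^s-1-\tau\sinh s}\,y_\infty(s)\,ds.$$
Iterating this Volterra equation shows that
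\begin{equation}\label{jost}
\cJ=\cJ_0+\cJ_1\tau+\cJ_2\tau^2+\cdots\quad(0\leq\tau<1),\qquad \cJ_0>0,\quad \cJ_k\geq0.
\end{equation}

Equation \eqref{half} has regular singular points at $x=0$ and at $e^{-x}=0$. Let $M_0$ denote analytic continuation counterclockwise around $0$. Let $M_\infty$ denote continuation from $x$ to $x+2\pi i$ in $\operatorname{Re}x>0$. Near $0$, a solution $y$ equals $(\epsilon/\varpi)\,y(0)\,y_0\log x$ plus a holomorphic function. With $\beta=2/(1+\varpi)$ we have $(b-1)^{-1}=\beta e^{-x}+\beta^2e^{-2x}+\cdots$, so there is a solution
\begin{equation}\label{yplus}
y_+=e^x-\epsilon\beta-\tfrac12\epsilon m\beta^2\,x\,y_\infty+O(e^{-x}),
\end{equation}
where the remainder is a power series in $e^{-x}$. Comparing Wronskians gives $y_0\equiv\frac12\cJ y_+$ modulo $y_\infty$. Hence
\begin{equation}\label{mono}
\begin{aligned}
M_0y_0&=y_0,& M_0y_\infty&=y_\infty+2\pi i\,\epsilon\varpi^{-1}\cJ\,y_0,\\
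M_\infty y_\infty&=y_\infty,& M_\infty y_0&=y_0-\tfrac{\pi i}{2}\epsilon m\beta^2\cJ\,y_\infty.
\end{aligned}
\end{equation}

\begin{prop}\label{rot}
Either $\nu=1/2$, or $\nu$ lies strictly between $\sqrt m$ and $1/2$. If $m>1/4$ and $\nu\neq1/2$, then
\begin{equation}\label{nu}
\nu<\sqrt m\,(1-JG),\qquad\text{where}\quad J=\frac{3\epsilon}{2\delta},\quad G=\frac{2}{\sqrt\varpi(1+\varpi)}-1.
\end{equation}
\end{prop}

\begin{proof}
The real $\theta$-axis is the line $\operatorname{Re}x=-x_0$. Moving it to the right across $x=0$ shows that the monodromy of \eqref{hill} has the same trace as $M_0^{-1}M_\infty$. By \eqref{mono} this trace is $2-4\cS^2$, where
$$\cS(\tau)=\tfrac\pi2\,\epsilon\sqrt m\,(1+G)\cJ.$$
Fix $m$ and increase $\tau$ from $0$. Then $\cS$ increases strictly, and $\nu$ varies continuously from $\sqrt m$. We have $\sin\pi\nu=\cS$ as long as $\cS\leq1$, and $\nu=1/2$ afterwards. This proves the first assertion.

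Let $m>1/4$. For small $\fe$, the coefficient in \eqref{hill} is $m+\epsilon v-\epsilon v^2+O(\fe^3)$. A Floquet solution $\sum w_ne^{i(\nu+n)\theta}$ with $w_0=1$ has $w_{\pm1}=\epsilon\fe/(2\pm4\sqrt m)+O(\fe^2)$, so
$$\nu^2=m-\frac{\epsilon\fe^2}{2}-\frac{\epsilon^2\fe^2}{2\delta}+O(\fe^3)=m(1-2J\tau)+o(\tau).$$
Thus $\cS_\tau(0)=\pi|\cos\pi\sqrt m|\,\sqrt m\,J$. Now $G=\tau+O(\tau^2)$ and $\tau(1+G)\geq G$, so \eqref{jost} gives
$$\cS(\tau)-\cS(0)\geq\tfrac\pi2\,\epsilon\sqrt m\,(\cJ_0+\cJ_1)G=\cS_\tau(0)\,G.$$
If $\nu\neq1/2$, strict concavity of the sine gives $\cS(\tau)-\cS(0)<\pi|\cos\pi\sqrt m|\,(\sqrt m-\nu)$. This proves \eqref{nu}.
\end{proof}

\subsection{The modulus of a Floquet solution}

Assume $1/4<m<1$ and $\nu\notin\mathbb Q$. Let $\xi$ be a complex Floquet solution of \eqref{hill}. As in the classical theory of the Lam\'e and Mathieu equations, we study $Y=|\xi|^2>0$. It is a constant multiple of $\xi(\theta)\xi(-\theta)$, so it is even and periodic. Hence it is a holomorphic function of $v\in\mathbb C\setminus(-\infty,-1]$. Products of two solutions of \eqref{hill} satisfy
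\begin{equation}\label{third}
\Delta Y'''-3vY''+3Y'=\epsilon\big(4Y'/u-2Y/u^2\big).
\end{equation}

\begin{lem}\label{shape}
On $(-\fe,\fe)$ we can write $Y=a+\Delta\eta$, where $a=Y(\fe)>0$ and
$$\eta>0,\qquad \eta'<0,\qquad Y'''>0,\qquad -u^2Y''''\leq-24m\,\eta'.$$
\end{lem}

\begin{proof}
The two boundary values of $Y$ on the cut $v=-b(x)$, $x>0$, are quadratic forms in $y_0,y_\infty$. One is obtained from the other by $M_0$, and also by $M_\infty$. By \eqref{mono} their difference is divisible by both $y_0$ and $y_\infty$. It is therefore a constant multiple of
$$\gamma:=2y_0y_\infty/\cJ.$$
Sturm comparison with $y_{xx}=y$ gives $2/\gamma=(\log y_0)_x-(\log y_\infty)_x\geq\coth x+1$. So $0<\gamma\leq2e^{-x}\sinh x$. Also $\gamma\to1$ as $x\to\infty$.

Regard $\gamma$ as a function of $b$, and set
$$\Phi(v)=\int_1^\infty\Big(\frac1b-\frac1{v+b}\Big)\gamma\,db.$$
The function $Y$ is bounded near $v=-1$ and is $O(|v|^2)$ at infinity. By Cauchy's formula $Y'''$ is a multiple of $\Phi'''$. As $v\to+\infty$ we have $\Phi\sim\log v$. On the other hand, by \eqref{yplus}, $Y$ is up to $O(1)$ a multiple of
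$$y_+^2=\beta^2(v^2+2\epsilon v-\epsilon m\log v)+O(1).$$
It follows that $Y=\mathrm{const}+c\,(-v^2-2\epsilon v+\epsilon m\Phi)$ for a real constant $c$.

Define a positive measure on $b>1$ by $d\mu=\gamma\,db/(2b^2-2\fe^2)$. Since $b^2-\fe^2=b_x^2$ and $b_x\geq(1+\varpi)\sinh x$,
\begin{equation}\label{mass}
d\mu\leq\frac{e^{-x}dx}{1+\varpi},\qquad\text{and its total mass satisfies}\quad |\mu|\leq\frac1{1+\varpi}.
\end{equation}
By partial fractions,
$$\eta=\frac{Y-Y(\fe)}{\Delta}=c\left[1+2\epsilon\left(\frac{1-m|\mu|}{v+\fe}+m\int\frac{d\mu}{v+b}\right)\right].$$
The bracket is positive and strictly decreasing. To find the sign of $c$, multiply \eqref{third} by $u\Delta$ and use \eqref{ibp}. This gives $\delta\,\overline{\Delta Y'}=-2\epsilon\,\overline{\Delta Y/u}<0$. Since $\overline{\Delta Y'}=\overline{v\Delta\eta}$, we get $c>0$. The first three inequalities follow.

For the last one take $c=1$, so that
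$$-u^2Y''''=48\epsilon m\int\frac{u^2(b^2-\fe^2)}{(v+b)^3}\,\frac{d\mu}{(v+b)^2}.$$
With $s=b-1$,
$$u^2(b^2-\fe^2)-(v+b)^3=u^2(\varpi^2+2s+s^2)-(u+s)^3\leq u^2(\varpi^2-u-s).$$
As $\varpi^2\leq2u$, the first fraction in the integral is at most $2$. It is at most $1$ for $s\geq\varpi^2$. If $s\leq\varpi^2$ then $x\leq\varpi$, so by \eqref{mass} this set has measure at most $\varpi/(1+\varpi)\leq1-|\mu|$. The integral is thus at most
$$\frac{1-|\mu|}{(v+\fe)^2}+\int\frac{d\mu}{(v+b)^2}\leq\frac{1-m|\mu|}{(v+\fe)^2}+m\int\frac{d\mu}{(v+b)^2}=-\frac{\eta'}{2\epsilon},$$
as required.
\end{proof}

\section{The twist estimate}\label{s4}

Assume $1/4<m<1$ and $\nu\notin\mathbb Q$. Put $R=Y^2$ and $\langle F\rangle=\overline{\Delta^2F}$.

\subsection{A formula for the twist coefficient}

\begin{prop}\label{twist}
The first Birkhoff twist coefficient of $\zeta_p$ is a non-zero multiple of
$$\frac32\fe^2\Big(\frac{3m^2}{\delta}-m_2\Big)\overline{R/u}-\frac{\epsilon}{12\delta}\,\mathcal Q,\qquad
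\mathcal Q=\Big\langle4\epsilon\frac{R''}{u}-(21-4\epsilon)\frac{R'}{u^2}+(24-4\epsilon)\frac{R}{u^3}\Big\rangle.$$
\end{prop}

\begin{proof}
\emph{Step 1: reduction to time $\theta$.} Near $\zeta_p$ put $\varpi^2/r=\tilde u=1+\rho\cos\theta$ and $\varpi p_r=\rho\sin\theta$. Replace $(z,p_z)$ by $(\varpi^2z,p/\varpi)$. Up to the factor $\varpi$, the symplectic form is $\rho\tilde u^{-2}d\rho\wedge d\theta+dp\wedge dz$. The equation of $\fM$ is
$$X:=\tfrac12(\rho^2-\fe^2)=-\tfrac12p^2-\tfrac m2\tilde u^3z^2+\tfrac38m_2\tilde u^5z^4+O(z^6),\qquad \tilde u=u+vX/\fe^2+O(X^2).$$
With $\theta$ as time, the flow on $\fM$ has the periodic Hamiltonian
$$-\int_\fe^\rho\frac{\rho\,d\rho}{\tilde u^2}=-\frac{X}{u^2}+\frac{vX^2}{\fe^2u^3}+O(X^3)=K_2+K_4+O(|(p,z)|^6),$$
where
$$K_2=\frac{p^2}{2u^2}+\frac m2uz^2,\qquad 4\fe^2K_4=v\Big(\frac{p^4}{u^3}-mz^2p^2-2m^2u^3z^4\Big)-\frac32\fe^2m_2u^3z^4.$$
There are no cubic terms. So the twist coefficient is a non-zero multiple of the long-time mean of $K_4$ along a non-zero solution of
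$$z_\theta=p/u^2,\qquad p_\theta=-muz.$$
For such a solution $w=uz$ solves \eqref{hill}. For periodic $F$, let $[F]_k$ be the long-time mean of $Fz^{4-k}p^k$. As $\nu$ is irrational, we may scale the solution so that $[F]_0=\overline{FR/u^4}$.

\emph{Step 2: elimination of $p$.} Put $\cD F=(u^2F)_\theta$. The derivative of $u^2Fz^{4-k}p^k$ has mean zero, so
$$(4-k)[F]_{k+1}=km[u^3F]_{k-1}-[\cD F]_k,\qquad 0\leq k\leq3.$$
We have $\cD(v/u^3)=u_\theta/u^2$, $\cD^2(v/u^3)=-v$ and $\cD^2v=(12u^3-6u^2)\Delta-(3u^4-2u^3)v$. Hence
$$[v/u^3]_4=(3m-\tfrac12)[v]_2+\tfrac m4[3u^2\Delta-u^3v]_0,\qquad [v]_2=[\tfrac m3u^3v+\tfrac1{12}\cD^2v]_0.$$
The mean of $4\fe^2K_4$ is therefore $\overline{(\Gamma-\frac32\fe^2m_2)R/u}$, where
$$\Gamma=\Delta\Big(\frac\delta2+\frac{\epsilon}{4u}\Big)-\frac\delta8v^2-\frac{(4\delta+3)(\delta+3)}{48}v.$$
Using $4\epsilon=3-\delta$, we rearrange this as
\begin{equation}\label{gam}
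\frac{9m^2\fe^2}{2\delta}-\Gamma=\frac{(\delta+3)(4\delta+3)}{48\delta}(\delta+3v)v-\frac{\epsilon(5\delta+3)}{8\delta}(v^2-\Delta)+\frac{\epsilon}{4}\frac{v\Delta}{u}.
\end{equation}

\emph{Step 3: a relation for $R$.} Let $q=1-\epsilon/u$ and $\partial=d/d\theta$. Products of four solutions of \eqref{hill}, such as $R$, are annihilated by the skew-adjoint operator
$$\mathcal L=\partial^5+20q\partial^3+30q_\theta\partial^2+(18q_{\theta\theta}+64q^2)\partial+4q_{\theta\theta\theta}+64qq_\theta.$$
From $u_\theta^2=\Delta$ and $u_{\theta\theta}=-v$ we compute
\begin{align*}
-\mathcal L(uu_\theta)&=45v+\epsilon\Big(156-120u-\frac{6+42\varpi^2}{u}+\frac{12\varpi^4}{u^3}\Big)+64\epsilon^2\frac vu\\
&=(4\delta+3)(\delta+3v)\frac vu-\epsilon E,\qquad E=72u-168+\frac{66+42\varpi^2}{u}-\frac{12\varpi^4}{u^3}.
\end{align*}
By \eqref{ibp}, $\langle6R''/u\rangle=\overline{E_1R}$ and $\langle-28R'/u^2+32R/u^3\rangle=\overline{E_2R}$, where
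\begin{align*}
E_1&=12u-12+6(\varpi^2-1)/u-12\varpi^2/u^2+12\varpi^4/u^3,\\
E_2&=60u-156+(72+36\varpi^2)/u+12\varpi^2/u^2-24\varpi^4/u^3.
\end{align*}
Since $E_1+E_2=E$ and $\overline{R\,\mathcal L(uu_\theta)}=0$, we obtain
$$(4\delta+3)\,\overline{(\delta+3v)vR/u}=\epsilon\,\langle6R''/u-28R'/u^2+32R/u^3\rangle.$$
Again by \eqref{ibp},
$$3\,\overline{(v^2-\Delta)R/u}=\langle(R/u)''\rangle,\qquad 3\,\overline{v\Delta R/u^2}=\langle(R/u^2)'\rangle.$$
By these three identities, the mean of $R/u$ times \eqref{gam} equals $\epsilon\mathcal Q/(12\delta)$.
\end{proof}

\subsection{Proof of Theorem \ref{alt}(i)}

By Proposition \ref{twist} it suffices to prove $\mathcal Q>0$. Differentiating \eqref{third} gives
$$(\Delta^{5/2}Y''')'=\epsilon\Delta^{3/2}(4Y''/u-6Y'/u^2+4Y/u^3).$$
Multiply by $Y$ and integrate over $[-\fe,\fe]$. With $\mathcal T=\langle\Delta Y'Y'''\rangle$ this yields
$$4\epsilon\langle YY''/u\rangle=-\mathcal T+\epsilon\langle6YY'/u^2-4Y^2/u^3\rangle.$$
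Let $\mathcal N(F)=\langle24F/u^3-21F'/u^2\rangle$. Eliminating $YY''$ from $\mathcal Q$, we find
\begin{equation}\label{Q}
\mathcal Q=\big(1-\tfrac23\epsilon\big)\mathcal N(Y^2)-2\mathcal T+4\epsilon\Big\langle\frac{(uY')^2+(uY'-Y)^2}{u^3}\Big\rangle.
\end{equation}
The last term is positive. We compare the other two with $\mathcal P=\langle-\Delta^2\eta\eta'/u^2\rangle>0$, using Lemma \ref{shape}.

By \eqref{ibp}, $\mathcal N(F)=-9\langle\Delta^2u^{-2}(F/\Delta^2)'\rangle$. For the three terms of $Y^2=a^2+2a\Delta\eta+\Delta^2\eta^2$ we get
$$\mathcal N(1)=24\langle u^{-3}\rangle>0,\qquad \mathcal N(\Delta\eta)=9\langle-\Delta\eta'/u^2-2v\eta/u^2\rangle>0,\qquad \mathcal N(\Delta^2\eta^2)=18\mathcal P.$$
In the second we used that $\eta/u^2$ is decreasing. Hence $\mathcal N(Y^2)\geq18\mathcal P$.

Next, $Y'=-2v\eta+\Delta\eta'$, and \eqref{ibp} with $k=4$ gives
$$\mathcal T=\big\langle\Delta^2\big(\tfrac57\eta'Y'''-\tfrac27\eta Y''''\big)\big\rangle\leq\tfrac{48}{7}m\mathcal P.$$
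No boundary terms occur, because the only singularity of $\eta$ on $[-\fe,\fe]$ is a simple pole at $-\fe$. Since $1-\frac23\epsilon>m$, \eqref{Q} gives $\mathcal Q>(18-\frac{96}{7})m\mathcal P>0$. \qed

\section{The action estimate}\label{s5}

We work under the hypotheses of Theorem \ref{alt}(ii). Put
$$\alpha=\frac\delta3,\qquad A=1-\alpha=\frac{4\epsilon}{3},\qquad B=\frac m\alpha,\qquad U_+=\frac Ar+\frac{\alpha}{\sqrt{r^2+Bz^2}}.$$
Then $0<A<1$, $J=3A/(8\alpha)$ and $m_2\leq mB$.

\subsection{A sweepout of the Hill region}

We first show $U\leq U_+$. This is a second-moment version of the Jensen argument in \cite[Proposition 3.1]{HOQY}. The function
$$\varphi(b)=\frac{1-(1+bz^2/r^2)^{-1/2}}{b}=\frac12\int_0^{z^2/r^2}(1+bx)^{-3/2}dx$$
is convex and non-increasing, so
$$1-rU=\sum_{i\geq1}A_iB_i\varphi(B_i)\geq m\varphi(m_2/m)\geq m\varphi(B)=1-rU_+.$$

Let $N=\max\{2U-1-\varpi^2/r^2,0\}^{1/2}$, and define $N_+\geq N$ in the same way from $U_+$. Let $\ell(\lambda)$ be the integral of $N_+$ with respect to arc length over the quarter ellipse
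$$r^2+Bz^2=\lambda^2,\qquad r>0,\quad z\geq0,$$
and let $\ell=\sup_\lambda\ell(\lambda)$. The next lemma is a version of Birkhoff's minimax bound for closed geodesics. A related minimax for symmetric orbits is used by Sakaguchi and Shibayama \cite{SS}. We prove it with a capacity and the usual approximation of a reflecting wall by a repulsive potential.

\begin{lem}\label{sweep}
If $2\ell<T_p$, then $\fM$ carries a non-planar periodic orbit of action at most $4\ell$.
\end{lem}

\begin{proof}
By Sard's theorem there is a sequence $\varepsilon\to0^+$ such that
$$X_\varepsilon=\{z>0,\ H+\varepsilon^2/(2z^2)\leq h\}$$
is a non-empty compact regular sublevel set. Choose a smooth function $\tilde N>N$ uniformly close to $N$. Let $\chi$ be the arc length integral of $\tilde N$ along the ellipses, starting from $z=0$. Then $(\lambda,\chi)$ are coordinates on the quadrant $r,z>0$. On $X_\varepsilon$ we have $0<\chi<\ell+o(1)$ and $|p_\chi|\leq N/\tilde N<1$. So $X_\varepsilon$ embeds symplectically in a product of two disks, one of area $2\ell+o(1)$. Letting $\tilde N\to N$ in Theorem \ref{cap}, we find a periodic orbit on $\partial X_\varepsilon$ of action at most $2\ell$. Let $T_\varepsilon$ be its Hamiltonian period.

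Replace $z$ in \eqref{ham} by $|Z|$ with $Z\in\mathbb R^2$. This gives an analytic system with three degrees of freedom and momentum $\mathbf p$, whose level $h$ is compact and regular. Our orbit lifts to a solution on this level for which $Z$ has angular momentum $\varepsilon$. Since $\ddot Z$ is a bounded multiple of $Z$, Sturm comparison shows that $\arg Z$ increases by $O(1+T_\varepsilon)$ in time $T_\varepsilon$. Therefore
$$\int_0^{T_\varepsilon}|\mathbf p|^2dt\leq2\ell+\varepsilon\,O(1+T_\varepsilon).$$
On a compact regular level, $\frac{d}{dt}(\mathbf p\cdot\nabla V)\leq c|\mathbf p|^2-c'$ with constants $c,c'>0$. Hence $T_\varepsilon$ is bounded.

Along a subsequence, $T_\varepsilon\to T$ and the solutions converge to one with zero angular momentum. This is a solution $\zeta$ on $\fM$. If $T=0$, then $(r,|z|)$ is constant, which is impossible on a regular level. Thus $T>0$, $(r,|z|)$ is $T$-periodic, and the action of $\zeta|_{[0,T]}$ is at most $2\ell$. By analyticity $z(t+T)=\pm z(t)$ with a fixed sign, so $\zeta$ is $2T$-periodic with action at most $4\ell$. It is not planar, since $2\ell<T_p$.
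\end{proof}

\subsection{The length of the ellipses}

For $0<\sigma<1$ put $s=1-\sigma$ and
\begin{gather*}
\cK=\frac2\pi\int_0^{\pi/2}\frac{dt}{\sqrt{\cos^2t+\sigma^2\sin^2t}},\qquad \kappa=\cK-1,\qquad P=1+A\kappa,\\
x=\sigma P^2,\qquad \vartheta=\alpha s+\frac{As^2}{8}.
\end{gather*}
By Gauss, $1/\cK$ is the arithmetic-geometric mean of $1$ and $\sigma$. With $k=s/(1+\sigma)$, the first two steps of that iteration give
\begin{equation}\label{agm}
\kappa\geq k,\qquad \sigma\cK^2\leq\sqrt{1-k^2}.
\end{equation}
In particular $0<x<1$.

\begin{lem}\label{len}
We have $m(2\ell/\pi)^2\leq\sup\vartheta\,(P^2-\varpi^2/\sigma)$, where the supremum is over all $\sigma\in(0,1)$ with $x\geq\varpi^2$.
\end{lem}

\begin{proof}
On the ellipse, $N_+^2$ is the positive part of
$$-1+2\alpha/\lambda+2A/r-\varpi^2/r^2.$$
It vanishes unless $|r-1|<\fe$, so $\ell(\lambda)=0$ for $\lambda\leq1-\fe$. For fixed $r$, both $N_+$ and the length element $\sqrt{1+r^2/(B\lambda^2-Br^2)}\,dr$ decrease with $\lambda$. So $\ell(\lambda)\leq\ell(1+\fe)$ for $\lambda\geq1+\fe$.

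Now let $|\lambda-1|\leq\fe$ and $\ell(\lambda)>0$. The displayed expression is concave in $1/r$ and non-negative at $r=\lambda$. So $N_+$ is supported on an arc $\sigma\lambda\leq r\leq\lambda$, on which that expression is non-negative. Parametrize the arc by
$$r=\lambda\sqrt{\cos^2t+\sigma^2\sin^2t},\qquad z=\lambda\sqrt{(1-\sigma^2)/B}\,\sin t,\qquad 0\leq t\leq\pi/2.$$
The mean of $\dot r^2+\dot z^2$ is $\frac12\lambda^2\big(s^2+(1-\sigma^2)/B\big)=\lambda^2\vartheta/m$. The mean of $\lambda^2N_+^2$ is
$$-\lambda^2+2\lambda P-\varpi^2/\sigma\leq P^2-\varpi^2/\sigma.$$
In particular $x\geq\varpi^2$. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\begin{lem}\label{elem}
Let $g(x)=-\frac52\log x-3(1-\sqrt x)$. For all $\sigma\in(0,1)$,
$$P\sqrt{\frac{\vartheta}{1-x}}\leq1+Jg(x).$$
\end{lem}

\begin{proof}
\emph{Step 1.} Put $\Lambda=1-\sigma\cK^2$, $d_1=\Lambda-s^2/8$, $d_2=\sigma\kappa^2$ and $d_0=d_1+d_2$. Then
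$$1-x=\alpha s+A(\Lambda+\alpha d_2)=\vartheta+A(d_1+\alpha d_2).$$
By \eqref{agm}, $\Lambda\geq k^2/2$, while $s^2/8=(1-s/2)^2k^2/2$. Thus $d_1\geq\frac34s\Lambda$. Also by \eqref{agm},
$$s\cK\geq2k,\qquad 0\leq d_0\leq\Lambda+d_2=s-2\sigma\kappa\leq sk\leq s\kappa.$$
Now
$$sP(d_1+\alpha d_2)-(1-x)d_0=A\Big[A\big(s\cK d_1-\Lambda d_0\big)+\alpha\big(sd_1+(s\kappa-\Lambda-d_2)d_0\big)\Big],$$
and both terms in the bracket are non-negative by the preceding inequalities. Using $\sqrt{1-y}\leq1-y/2$, we obtain
\begin{equation}\label{st1}
P\sqrt{\frac{\vartheta}{1-x}}\leq P-\frac{AP(d_1+\alpha d_2)}{2(1-x)}\leq P-\frac{Ad_0}{2s}=1+A\Big(\frac\kappa s-\frac12+\frac s{16}\Big).
\end{equation}

\emph{Step 2.} Put $q=\sqrt\sigma$ and $\Theta=5\log\frac{2+3q}{5q}$. We claim that
\begin{equation}\label{st2}
\kappa\leq\frac\Theta2,\qquad \kappa\leq s\Big(\frac12-\frac s{16}+\frac38\Theta\Big).
\end{equation}
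All sides vanish at $\sigma=1$, so it suffices to compare their derivatives under $\partial=-\sigma\,d/d\sigma$. Legendre's equation $(\sigma(1-\sigma^2)\cK_\sigma)_\sigma=\sigma\cK$ and the bound $\sigma\cK\leq\sqrt\sigma\leq(1+\sigma)/2$ give
$$\partial\kappa=\frac1{1-\sigma^2}\int_\sigma^1y\,\cK(y)\,dy\leq\frac12+\frac{1-q^2}{4(1+q^2)}.$$
We have $\partial\Theta=5/(2+3q)$, so the first inequality reduces to $4-5q+3q^2\geq0$, which holds.

For the second, $\log(1+y)\geq2y/(2+y)$ for $y\geq0$ gives $\Theta\geq10(1-q)/(1+4q)$. So $8/s$ times the difference of the derivatives is at least
\begin{multline*}
\frac{30q^2}{(1+q)(1+4q)}+\frac{15}{2+3q}-4-q^2-\frac2{1+q^2}\\
=(1-q)\left[\frac{q^2(1+q)}{1+q^2}-\frac{3(6q^2-1)}{(1+q)(1+4q)(2+3q)}\right].
\end{multline*}
The first fraction in the bracket is at least $q^2$. The second is at most $q^2$, because $6q^2-1\leq6q^3$ and $(1+4q)(2+3q)\geq18q$. This proves \eqref{st2}.

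\emph{Step 3.} Apply $\log y\leq y-1$ with $y=P(2+3q)/5$. Since $\sqrt x=qP$, this gives $g(x)\geq\Theta-2A\kappa\geq\alpha\Theta$. By \eqref{st2}, the right side of \eqref{st1} is at most $1+\frac38A\Theta\leq1+Jg(x)$.
\end{proof}

\begin{lem}\label{gG}
For $\varpi^2\leq x<1$ put $\varrho=|\varpi-x|/(\tau\sqrt x)$. Then $g(x)\leq G(1+\sqrt2\,\varrho)$.
\end{lem}

\begin{proof}
Let $y=\sqrt\varpi$. The function $G-g(\varpi)$ vanishes at $y=1$, and
$$-y\frac{d}{dy}\big(G-g(\varpi)\big)=\frac{2(1+3y^2)}{y(1+y^2)^2}-5+3y=\frac{(1-y)^2(2-y+5y^2+y^3+3y^4)}{y(1+y^2)^2}\geq0.$$
Hence $g(\varpi)\leq G$. As $g$ is decreasing on $(0,1]$, this settles $x\geq\varpi$.

For $\varpi^2\leq x<\varpi$, use $\log(\varpi/x)\leq(\varpi-x)/\sqrt{\varpi x}$ and $\sqrt x\geq y^2$ to get
$$g(x)-g(\varpi)\leq\frac{\tau\varrho}{y}\Big(\frac52-\frac{3y^2}{1+y}\Big),\qquad\text{while}\quad G=\frac\tau y\cdot\frac{2+y+y^2}{(1+y)(1+y^2)}.$$
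So $g(x)-g(\varpi)\leq\frac75G\varrho$ follows from
$$14(2+y+y^2)-5(5+5y-6y^2)(1+y^2)=(3-11y+11y^2)+y^2(8-25y+30y^2)>0.$$
Both quadratics on the right have negative discriminant.
\end{proof}

\subsection{Proof of Theorem \ref{alt}(ii)}

We have the identity
$$\vartheta\Big(P^2-\frac{\varpi^2}{\sigma}\Big)=\frac{P^2\vartheta}{1-x}\cdot\frac{(1-x)(x-\varpi^2)}{x}=\frac{P^2\vartheta}{1-x}\,\tau^2(1-\varrho^2).$$
Recall that $T_p=2\pi\tau$, and that $1-JG>0$ by \eqref{nu}. Lemmas \ref{len}, \ref{elem} and \ref{gG} give
$$\frac{4\ell}{T_p}\sqrt m\,(1-JG)\leq\sup_{0\leq\varrho\leq1}\sqrt{1-\varrho^2}\,\big(1+JG+\sqrt2\varrho JG\big)(1-JG).$$
The product of the last two factors is at most $1+\sqrt2\varrho JG-(JG)^2\leq1+\varrho^2/2$. So the supremum is at most $1$. By Proposition \ref{rot}, $4\ell<T_p/\nu<2T_p$. Lemma \ref{sweep} now provides the required orbit. \qed

\section{Proof of Theorem \ref{main}}\label{s6}

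If $h\geq0$, then $\frac{d^2}{dt^2}\frac{r^2+z^2}{2}=2h+U>0$, so there is no periodic orbit. If $2h\varpi^2\leq-C^2$, then $\fM$ has at most one point. In the remaining cases we use the normalization of Section \ref{s2}.

\subsection{Compact energy surfaces}

Let $A_0<\varpi$, and suppose that $\fM$ has finitely many periodic orbits. By Theorem \ref{known}, $m<1$. By Theorem \ref{chhl}, $\nu$ is irrational, $\vol(\fM)=T_p^2/\nu$, and the only simple periodic orbit other than $\zeta_p$ has action $T_p/\nu$.

If $m\leq1/4$, Proposition \ref{rot} gives $\nu>\sqrt m$. This contradicts $\vol(\fM)\geq T_p^2/\sqrt m$. (This comparison of $\nu$ with $\sqrt m$ is also contained in \cite{HOQ}.)

If $1/4<m<1$, Theorem \ref{alt} applies. In case (i), Birkhoff's theorem gives infinitely many periodic orbits near $\zeta_p$. In case (ii), there is a non-planar periodic orbit of action less than $T_p/\nu$. Both are contradictions.

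\begin{rem}\label{fail}
Fix $m\in(1/4,1)$ and $\varpi\in(0,1)$, which fixes $T_p$ and $\nu$. Take $A_0=0$ and $\mathfrak n=2$. If $B_1=B_2$, the volume is $T_p^2/\sqrt m<T_p^2/\nu$. If $A_1\to1$ and $B_1\to0$ with $m$ fixed, then $U\to1/r$ locally uniformly and the volume tends to infinity. So $\vol(\fM)=T_p^2/\hat\rho_p$ for some intermediate parameters, whether or not $\hat\rho_p$ is rational.
\end{rem}

\subsection{Non-compact energy surfaces}

Let $A_0\geq\varpi$. As in \cite{HLOQS}, the periodic orbits come from the twisting of solutions that travel far in the $z$-direction. We measure this twisting by a Maslov index, which also works at the critical level. Below $Z$ is large, and $c,c'$ denote positive constants independent of $Z$.

Let $V_\infty(r)=\varpi^2/(2r^2)-A_0/r$, so that $\min V_\infty\leq h$ and $V<V_\infty$. The function $r^3V_r$ is strictly increasing in $r$. Hence, for each $z$,
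$$\Upsilon_z=\{(p_r,r):\ \tfrac12p_r^2+V(r,z)\leq h\}$$
is a closed disk, and $\varsigma:=p_r+iV_r$ does not vanish on its boundary. The area of $\Upsilon_0$ is $T_p$. Near the minimum of $V_\infty$ we have $V(r,Z)\leq V_\infty(r)-c/Z$, so $\Upsilon_Z$ has area at least $c/Z$.

An \emph{excursion} is a maximal piece of a solution on which $z\neq0$. On it $|z|$ is strictly concave. We call it \emph{high} if $|z|$ reaches $Z$. An excursion that is not high has finite duration and exactly one turning point, where $p_z=0$. The curves
$$L_0=\fM\cap\{z=p_r=0\},\qquad L_1=\fM\cap\{p_r=p_z=0\}$$
are the fixed sets of two time-reversing symmetries.

\begin{lem}\label{high}
There is a solution starting on $L_0\cup L_1$ at $t=0$ such that, among the excursions beginning at times $t\geq0$, one of the first $c'Z$ is high.
\end{lem}

\begin{proof}
Up to the reflection $z\mapsto-z$, excursions starting on $z=0$ are parametrized by the interior of $\Upsilon_0$. Let $\cE$ be the set of initial points of the high ones. It is obtained by flowing $\fM\cap\{z=Z,\ p_z\geq0\}\cong\Upsilon_Z$ backwards. So it is compact and connected, with area at least $c/Z$.

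Off $\cE$, let $\psi$ send the initial point of an excursion to its final point. This map is continuous, injective and area-preserving. Let $\mathcal R(p_r,r)=(-p_r,r)$. By reversibility the image of $\psi$ avoids $\cE_0=\mathcal R\cE$. So the sets $\psi^j(\cE_0)$ are pairwise disjoint as long as they are defined. Hence there is a first $n\geq0$ with $\psi^n(\cE_0)\cap\cE\neq\emptyset$, and $n\leq c'Z$.

For $y\in\cE_0$ consider the first $n$ excursions of its solution. Let $f(y)$ be the value of $p_r$ at their middle. This means the zero of $z$ after $n/2$ excursions if $n$ is even, and the turning point of the middle excursion if $n$ is odd. The function $f$ is continuous. If $\psi^ny\in\cE$, then $y^*=\mathcal R\psi^ny$ lies in $\cE_0$, and $f(y^*)=-f(y)$ by time reversal. Thus $f$ has a zero on $\cE_0$.

The corresponding solution is symmetric about its middle point, which lies on $L_0\cup L_1$. The excursion preceding the $n$ excursions is high, and therefore so is the one following them.
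\end{proof}

Join $\zeta_p$ to the point given by Lemma \ref{high} by a smooth embedded arc $\gamma:[0,1]\to L_0$ or $L_1$, meeting $\zeta_p$ only at $\gamma(0)$. Let $k\leq c'Z$ be the least integer such that the $k$-th excursion from some $\gamma(s)$ is high. Cut the arc at the first such $s$ and reparametrize it by $[0,1]$.

Let $T(s)$ be the time of the turning point of the $k$-th excursion, and let $\Gamma(s)=\phi^{T(s)}(\gamma(s))$, where $\phi^t$ is the flow. The function $z/s$ extends smoothly to $s=0$ as a non-zero solution of the linearized equation. So $T$ is smooth on $[0,1]$, and $T(0)\leq c'Z$. After a reflection, $\Gamma$ lies in the annulus
$$\Pi=\fM\cap\{p_z=0,\ 0\leq z\leq Z\}.$$
It starts transversally on $z=0$ and ends on $z=Z$. It is immersed, because $\dot\gamma$ is independent of the Hamiltonian vector field $X_H$. It is injective, because $\gamma(s)$ is recovered from $\Gamma(s)$ by flowing backwards and counting zeros of $z$.

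Identify $\mathbb R^4$ with $\mathbb C^2$ by $(p_r+ir,\,p_z+iz)$. The vectors $X_H$ and $d\phi^t\dot\gamma(s)$ span a Lagrangian plane, so their complex determinant is non-zero. Let $\varphi(s,t)$ be a continuous argument of it on the region $0\leq s\leq1$, $0\leq t\leq T(s)$. We estimate the change of $\varphi$ along the four sides.

\emph{The side $t=0$.} The determinant is real on $L_0$ and purely imaginary on $L_1$. So $\varphi$ is constant.

\emph{The side $s=0$.} The Hessian of $H$ is bounded along $\zeta_p$, so $\varphi$ changes by at most $c'Z$.

\emph{The side $s=1$.} By the Morse index theorem \cite{Dui}, the change of $\varphi$ is $\pi$ times the Morse index of the Lagrangian action on $[0,T(1)]$ with fixed end points, up to a universally bounded error. For $z\geq Z/2$ we have $|\ddot z|\leq c'/Z^2$. So the solution needs time at least $cZ^{3/2}$ to rise from $Z/2$ to its turning point at $Z$.

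On each subinterval of length $3\pi$ of this time, the form $\int(\dot y^2-V_{rr}y^2)\,dt$ is negative for some $y$ vanishing at the ends. Otherwise, letting $Z\to\infty$, we would obtain a solution of $\ddot r=-V_\infty'(r)$ of energy at most $-1/2$ with non-negative second variation on such an interval. Such a solution is either periodic with period at most $2\pi A_0<2\pi$, or the equilibrium with frequency $A_0^2/\varpi^3>1$. In both cases there is a Jacobi field whose consecutive zeros are less than $\pi$ apart; in the first it is $\dot r$. This is a contradiction. Hence $\varphi$ increases by at least $cZ^{3/2}$.

\emph{The side $t=T(s)$.} Here $\varphi=\arg\det(X_H,\dot\Gamma)$. For $z>0$ the field $X_H$ is transverse to $\Pi$, so $\det(X_H,\cdot):T\Pi\to\mathbb C$ is a trivialization. On $\Pi$ we have $X_H=(i\varsigma,-V_z)$. The vector field $W=(-V_z\varsigma/|\varsigma|^2,\,i)$ is tangent to $\Pi$ and satisfies
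$$dz(W)=1,\qquad \det(X_H,W)=-\varsigma\,\big(1+V_z^2/|\varsigma|^2\big).$$
Thus, up to a constant, $\varphi-\arg\varsigma$ is the angle from $W$ to $\dot\Gamma$ in this trivialization.

The flow of $W$ identifies $\Pi$ with $S^1\times[0,Z]$. In these coordinates, the tangent of an embedded arc joining the two boundary circles has net turning at most $\pi$. This is Hopf's secant argument in the universal cover: all chords from the initial point, and all chords to the final point, point upwards. A change of trivialization alters the absolute value of the lifted angle between two vectors by less than $\pi$. So $\varphi-\arg\varsigma$ changes by at most $3\pi$.

The four changes add up to zero around the boundary. Hence $\arg\varsigma$ changes along $\Gamma$ by at least $cZ^{3/2}-c'Z$, and the number of zeros of $p_r$ on $\Gamma$ tends to infinity with $Z$. At each zero $\Gamma(s)\in L_1$. The corresponding solution is symmetric about two different times, so it is periodic, and it is a brake orbit. A brake orbit meets $L_1$ in only two points, and $\Gamma$ is injective. Therefore $\fM$ carries infinitely many brake orbits. This completes the proof of Theorem \ref{main}. \qed

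\end{document}
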